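\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate,1]{label=\roman*.,leftmargin=8mm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{A short proof of the linear (in)stability\\ of liquid Lane--Emden stars}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Lam's theorem on radial perturbations of liquid Lane--Emden stars in $\R^d$, $3\le d<10$. These stars are linearly stable if $\gamma\ge2(d-1)/d$, while for smaller $\gamma$ they are stable when the central density is close to the surface density and unstable when it is large. Stability follows from the Cauchy--Schwarz inequality. Instability follows by testing the energy with a power of the radial variable, and needs no information on the tail of the gaseous star. An appendix shows that this test detects every pair $(d,\gamma)$ for which an unstable star exists.
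\end{abstract}

\section{Introduction}

A self-gravitating body of inviscid fluid in $\R^d$, $d\ge3$, is described by the \emph{Euler--Poisson system}
\[
\rho(\partial_t+\mathbf u\cdot\nabla)\mathbf u+\nabla p+\rho\nabla\phi=\mathbf 0,\qquad
\partial_t\rho+\nabla\cdot(\rho\mathbf u)=0,\qquad
\Delta\phi=4\pi\rho .
\]
Here $\rho$ is the density, $\mathbf u$ the velocity, $p$ the pressure and $\phi$ the gravitational potential, which vanishes at infinity. We consider the \emph{liquid} equation of state
\[
p=\rho^\gamma-1,\qquad 1\le\gamma\le2 .
\]
The surface of the body moves with the fluid and has zero pressure, so the density there is $1$. The static, spherically symmetric solutions are the \emph{liquid Lane--Emden stars}. They are indexed by their central density $\kappa>1$.

\subsection{History and background}

Gaseous Lane--Emden stars, for which $p=\rho^\gamma$, are classical \cite{Chandrasekhar}, as is the variational treatment of their radial oscillations \cite{LedouxPekeris}. In $\R^3$ their linear stability changes at $\gamma=4/3$, whatever the central density \cite{Lin}. A positive density at the surface alters this picture. For $d=3$ and $\gamma=1$ the liquid star is the pressure-bounded isothermal sphere, whose loss of stability at large density contrast was found by Ebert \cite{Ebert} and Bonnor \cite{Bonnor}.

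Theorem \ref{main} below is due to Lam \cite{Lam}. His proof of instability has three cases. It uses the compact support of the gaseous star when $\gamma>2d/(d+2)$, and an explicit solution when $\gamma=2d/(d+2)$. When $\gamma<2d/(d+2)$ it shows that the gaseous star approaches a singular solution at infinity. This step adapts the dynamical systems method of Had\v zi\'c, Lin and Rein \cite{HLR}, and rests on a Pohozaev identity and the Poincar\'e--Bendixson and Bendixson--Dulac theorems. Hao and Miao \cite{HaoMiao} went on to prove nonlinear instability in $\R^3$, and Lam \cite{LamNonradial} treated non-radial perturbations.

More recently, Lam \cite{LamTurning} recovered the theorem from a turning point principle, which also counts the growing modes. There too the gaseous tail is analysed through a planar dynamical system. The same is true of the relativistic analogue by Hao and Xu \cite{HaoXu}.

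\subsection{Statement of the main result and plan of the paper}

Throughout we write
\[
\beta=2(d-1)-d\gamma,\qquad\text{and, when }\gamma<2,\qquad k_0=\frac{2\gamma}{2-\gamma}\ge2 .
\]
Linear stability means the absence of a growing mode (Definition \ref{def}).

\begin{theorem}\label{main}
Let $3\le d<10$ and $1\le\gamma\le2$. With respect to radial perturbations, the liquid Lane--Emden star of central density $\kappa$ is
\begin{enumerate}
\item linearly stable if $\gamma\ge2(d-1)/d$;
\item linearly stable if $\gamma<2(d-1)/d$ and $\kappa^\gamma\le1+d\gamma/\beta$;
\item linearly unstable if $\gamma<2(d-1)/d$ and $\kappa>C$, where $C$ depends only on $d$ and $\gamma$.
\end{enumerate}
\end{theorem}

This is the statement of \cite{Lam}, with an explicit range in part ii. The constant in part iii is also explicit, see \eqref{final}.

To prove part iii we evaluate the energy on $y^{-(d-k)/2}$, where $y$ is the radial variable. The result involves the star only through its radius $R$ and the moment $\int_0^R\rho^\gamma y^{k-1}\dd y$. Such test functions already appear in \cite{Lam}, which uses $k=d$ in its first two cases and a truncated power with $k=k_0$ in the third. At $k=k_0$ the moment grows only logarithmically in $\kappa$, and one has to follow the profile over many scales to see it. Our observation is that one should take $k$ \emph{slightly smaller} than $\min\{d,k_0\}$. The core of the star alone then makes the moment grow like a power of $\kappa$, so neither the tail nor the limiting star is needed.

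From \cite{Lam} we also take the formulation of the eigenvalue problem, the variational criterion, the bounds \eqref{basic}, the resulting bound on $R$, and the algebra behind \eqref{fk0}. All of these are derived below, and no result is imported from the works cited.

Section \ref{stars} contains the one estimate on the steady states that we need. In Section \ref{stability} we set up the eigenvalue problem and prove Theorem \ref{main}. The appendix, which is not needed for that proof, settles the remaining cases in dimensions $d\ge10$.

\section{Liquid Lane--Emden stars and their properties}\label{stars}

A liquid Lane--Emden star of radius $R$ is a positive function $\rho\in C^1([0,R])$ with $\rho(R)=1$ such that $P:=\rho^\gamma$ satisfies the \emph{steady state equation}
\begin{equation}\label{steady}
-P'(y)=\frac{\rho(y)m(y)}{y^{d-1}},\qquad\text{where}\qquad m(y)=4\pi\int_0^ys^{d-1}\rho(s)\dd s .
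\end{equation}
Thus $\rho$ decreases from $\kappa=\rho(0)$ to $1$, and $P'(y)/y$ extends continuously to $y=0$. Using $\rho(y)\le\rho(s)\le\kappa$ in the integral, we get
\begin{equation}\label{basic}
\frac{4\pi}{d}\,y\rho(y)^2\le-P'(y)\le\frac{4\pi}{d}\,y\kappa^2 .
\end{equation}

\begin{lemma}[Moment estimate]\label{moment}
Suppose $\gamma<2$ and $\kappa^\gamma>2$. Then for every $k>0$,
\[
\frac1{R^k}\int_0^RP\,y^{k-1}\dd y\ \ge\ \frac{\kappa^{\gamma(1-k/k_0)}}{2k\,k_0^{k/2}} .
\]
\end{lemma}

\begin{proof}
Dividing the first inequality in \eqref{basic} by $\rho^2$ and integrating gives
\[
\frac{2\pi}{d}R^2\le\gamma\int_1^\kappa s^{\gamma-3}\dd s\le\frac{k_0}{2}.
\]
Integrating the second gives $P(y)\ge\kappa^\gamma-\frac{2\pi}{d}\kappa^2y^2$. Define $y_0>0$ by $y_0^2=\frac{d}{4\pi}\kappa^{\gamma-2}$. Then $P\ge\kappa^\gamma/2>1$ on $[0,\min\{y_0,R\}]$, which forces $y_0<R$ because $P(R)=1$. The left-hand side in the lemma is therefore at least $\kappa^\gamma(y_0/R)^k/(2k)$. Finally, $(y_0/R)^2\ge\kappa^{\gamma-2}/k_0=\kappa^{-2\gamma/k_0}/k_0$.
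\end{proof}

\section{Linear stability under radial perturbations}\label{stability}

\subsection{The eigenvalue problem}

Let $\eta(y,t)$ be the radial position of the shell enclosing the mass $m(y)$. Its density is $\rho/J$, where $J=(\eta/y)^{d-1}\partial_y\eta$. By \eqref{steady}, the momentum equation and the surface condition read
\[
\rho\,\partial_t^2\eta+(\eta/y)^{d-1}\partial_y(PJ^{-\gamma})-(y/\eta)^{d-1}P'=0,\qquad J(R,t)=1 .
\]
Put $\eta=y(1+\zeta)$. To first order $J=1+d\zeta+y\partial_y\zeta$, and the linearised equation is
\[
y\rho\,\partial_t^2\zeta+2(d-1)P'\zeta-\gamma\,\partial_y\big(P(d\zeta+y\partial_y\zeta)\big)=0 .
\]
For $\zeta=e^{\lambda t}\chi(y)$ we multiply by $y^d$ and obtain the eigenvalue problem
\begin{align}
-\gamma(Py^{d+1}\chi')'+\beta y^dP'\chi&=-\lambda^2y^{d+1}\rho\chi,\label{ode}\\
d\chi(R)+R\chi'(R)&=0.\label{bc}
\end{align}

Let $H$ be the space of real, locally absolutely continuous functions on $(0,R]$ with
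\[
\|\chi\|^2:=\int_0^Ry^{d+1}(\chi')^2\dd y+dR^d\chi(R)^2<\infty .
\]
It is a Hilbert space, since $\chi\mapsto(\chi',\chi(R))$ identifies it with $L^2(y^{d+1}\dd y)\times\R$. Applying the Cauchy--Schwarz inequality to $\chi(y)=\chi(R)-\int_y^R\chi'$ gives the pointwise bound
\begin{equation}\label{point}
\chi(y)^2\le\left(\frac1{dR^d}+\int_y^R\frac{\dd s}{s^{d+1}}\right)\|\chi\|^2=\frac{\|\chi\|^2}{d\,y^d}.
\end{equation}
In particular $H$ is the space used in \cite{Lam}, that of radial $H^1$ functions on the ball of radius $R$ in $\R^{d+2}$. On $H$ we define the \emph{energy}
\begin{equation}\label{Q}
Q[\chi]=\gamma\int_0^RPy^{d+1}(\chi')^2\dd y+d\gamma R^d\chi(R)^2+\beta\int_0^Ry^dP'\chi^2\dd y .
\end{equation}

\begin{definition}\label{def}
A \emph{growing mode} is a non-zero $\chi\in H\cap C^2((0,R])$ that solves \eqref{ode}--\eqref{bc} for some $\lambda>0$. The star is \emph{linearly unstable} if it has a growing mode, and \emph{linearly stable} otherwise.
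\end{definition}

The following criterion is the usual Rayleigh principle. We include a proof, in which \eqref{point} supplies the compactness.

\begin{proposition}[Stability criterion]\label{criterion}
Every growing mode has $Q[\chi]<0$. Conversely, if $Q$ takes a negative value on $H$, then there is a growing mode, and it can be taken in $C^2([0,R])$.
\end{proposition}

\begin{proof}
Write $N[\chi]=\int_0^Ry^{d+1}\rho\chi^2\dd y$. For a growing mode, multiply \eqref{ode} by $\chi$ and integrate by parts on $[\epsilon,R]$, using \eqref{bc}. By \eqref{point} the boundary term at $\epsilon$ is $O(\epsilon^{d/2+1}|\chi'(\epsilon)|)$. This tends to zero along some sequence $\epsilon\to0$, since $y^{d+1}(\chi')^2$ is integrable. Hence $Q[\chi]=-\lambda^2N[\chi]<0$.

Conversely, suppose $\mu:=\inf\{Q[\chi]:N[\chi]=1\}<0$. By \eqref{basic} and $\rho\ge1$ we have $Q[\chi]\ge\gamma\|\chi\|^2-cN[\chi]$ for some constant $c$. So $\mu$ is finite, and some minimising sequence $\chi_n$ converges weakly in $H$, say to $\chi$. By \eqref{point}, $\chi_n\to\chi$ pointwise and $y^d\chi_n^2$ is uniformly bounded. Thus $N$ and the last term of \eqref{Q} pass to the limit. The rest of \eqref{Q} is the square of an equivalent norm, so it is weakly lower semicontinuous. Hence $\chi$ is a minimiser. With $V=\beta P'/y-\mu\rho\in C([0,R])$, its Euler--Lagrange equation is
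\[
\gamma\int_0^RPy^{d+1}\chi'\varphi'\dd y+d\gamma R^d\chi(R)\varphi(R)+\int_0^Ry^{d+1}V\chi\varphi\dd y=0\qquad\text{for all }\varphi\in H .
\]
Taking $\varphi(y)=\max\{r-y,0\}$ and differentiating in $r\in(0,R)$, we find
\begin{equation}\label{integrated}
\gamma P(r)r^{d+1}\chi'(r)=\int_0^ry^{d+1}V\chi\dd y .
\end{equation}
So $\chi\in C^2((0,R])$, and \eqref{ode} holds with $\lambda=\sqrt{-\mu}$. Taking $\varphi=1$ and using \eqref{integrated} at $r=R$ gives \eqref{bc}.

It remains to check regularity at the centre. If $\chi=O(y^{-b})$ with $0\le b\le d/2$, then \eqref{integrated} gives $\chi'=O(y^{1-b})$, so we may replace $b$ by $\max\{b-1,0\}$. Starting from $b=d/2$, which \eqref{point} allows, we reach $b=0$ in finitely many steps. Then $\chi'=O(y)$, so $\chi\in C^1([0,R])$. Now $\chi'/y$ has a limit at $0$ by \eqref{integrated}, and therefore so does $\chi''$ by \eqref{ode}.
\end{proof}

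\subsection{(In)stability results}

The first theorem contains parts i and ii of Theorem \ref{main}.

\begin{theorem}\label{stable}
Let $d\ge3$. If $\beta(\kappa^\gamma-1)\le d\gamma$, then the star is linearly stable.
\end{theorem}

\begin{proof}
If $\beta\le0$, every term of \eqref{Q} is non-negative. If $\beta>0$, then $P\ge1$ and \eqref{point} give
\[
Q[\chi]\ge\gamma\|\chi\|^2-\frac\beta d\|\chi\|^2\int_0^R(-P')\dd y
=\left(\gamma-\frac\beta d(\kappa^\gamma-1)\right)\|\chi\|^2\ge0 .
\]
By Proposition \ref{criterion} there is no growing mode.
\end{proof}

The second contains part iii.

\begin{theorem}\label{unstable}
Let $d\ge3$ and $\beta>0$. Suppose that $d<10$ or, more generally, that
\begin{equation}\label{range}
k_0>d-2-2\sqrt{d-1}.
\end{equation}
Then the star is linearly unstable for all sufficiently large $\kappa$.
\end{theorem}

\begin{proof}
Note that $\beta>0$ implies $\gamma<2$. For $d<10$ the right-hand side of \eqref{range} equals $(\sqrt{d-1}-1)^2-2<2\le k_0$, so \eqref{range} does hold in that case.

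For $k>0$ the function $\chi_k(y)=y^{-(d-k)/2}$ belongs to $H$. Substitute it in \eqref{Q} and use $\int_0^Ry^kP'\dd y=R^k-k\int_0^RPy^{k-1}\dd y$. Since $\beta+d\gamma=2(d-1)$, we get
\begin{equation}\label{identity}
Q[\chi_k]=2(d-1)R^k-f(k)\int_0^RP\,y^{k-1}\dd y,\qquad\text{where}\qquad f(k)=\beta k-\frac\gamma4(d-k)^2 .
\end{equation}
We claim that $f(\min\{d,k_0\})>0$. Clearly $f(d)=\beta d>0$. From $\beta=d(2-\gamma)-2$ we have $\beta k_0=\gamma(2d-2-k_0)$, and so
\begin{equation}\label{fk0}
f(k_0)=\frac\gamma4\Big(4(d-1)-(d-2-k_0)^2\Big).
\end{equation}
If $k_0<d$, then $-2<d-2-k_0<2\sqrt{d-1}$ by \eqref{range}, so this is positive as well.

By continuity we can fix $k\in(0,k_0)$, depending only on $d$ and $\gamma$, with $f(k)>0$. For $\kappa^\gamma>2$, Lemma \ref{moment} and \eqref{identity} give
\begin{equation}\label{final}
\frac{Q[\chi_k]}{R^k}\le2(d-1)-\frac{f(k)}{2k\,k_0^{k/2}}\,\kappa^{\gamma(1-k/k_0)} .
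\end{equation}
The right-hand side is negative for all large $\kappa$, and Proposition \ref{criterion} then provides a growing mode.
\end{proof}

Theorem \ref{main} is now proved.

\appendix

\section{The remaining cases in high dimensions}

For $\beta>0$, condition \eqref{range} describes the same pairs $(d,\gamma)$ for which the onset of instability is obtained in \cite{LamTurning}. Stability at large central density is left open there when \eqref{range} fails. We show that all stars are then stable, so the range of Theorem \ref{unstable} is optimal.

In terms of the polytropic index $1/(\gamma-1)$, the threshold in \eqref{range} is the exponent of Joseph and Lundgren \cite{JL}. The proof follows a familiar pattern for that exponent, namely an invariant region as in \cite{JL} followed by a Hardy inequality as in \cite{BV}. The variables $u,v$ below are the classical homology invariants \cite{Chandrasekhar}.

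\begin{proposition}
Suppose $\gamma<2$ and $k_0\le d-2-2\sqrt{d-1}$. Then every liquid Lane--Emden star is linearly stable against radial perturbations.
\end{proposition}

\begin{proof}
\textbf{Step 1: $-yP'\le k_0P$.} Set
\[
u=\frac{4\pi y^d\rho}{m},\qquad v=-\frac{y\rho'}{\rho}=\frac{m\rho^{1-\gamma}}{\gamma y^{d-2}},\qquad v_*=\frac2{2-\gamma}=1+\frac{k_0}2,\qquad u_*=d-v_* ,
\]
and let $X=u-u_*$ and $Y=v_*-v$. Both $X$ and $Y$ tend to $v_*$ as $y\to0$. Logarithmic differentiation of $u$ and $v$, together with $(\gamma-1)v_*=v_*-2$, gives
\[
yX'=u(Y-X),\qquad yY'=-v\big(X-(\gamma-1)Y\big).
\]
Let $\sigma=2v_*/(d-2)$. The hypothesis gives $k_0<d-4$, so $0<\sigma<1$. It also gives
\[
(d-2)^2-4u_*v_*=(d-2-k_0)^2-4(d-1)\ge0,
\]
and therefore $u_*\sigma^2-(d-2)\sigma+v_*=v_*\big(4u_*v_*/(d-2)^2-1\big)\le0$.

We claim that $X>0$ and $Y>\sigma X$ on $(0,R]$. This holds near $0$. Suppose it first fails at $y_1$. On $(0,y_1)$ we have $yX'\ge-uX$, so $X(y_1)>0$ by Gr\"onwall's inequality. Thus at $y_1$ we have $Y=\sigma X>0$, hence $u>u_*$ and $v<v_*$, and
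\[
y(Y-\sigma X)'=X\Big(u\sigma(1-\sigma)-v\big(1-(\gamma-1)\sigma\big)\Big)>-X\big(u_*\sigma^2-(d-2)\sigma+v_*\big)\ge0 .
\]
This is impossible at the first zero of $Y-\sigma X$, which proves the claim. In particular $v<v_*$, and so $-yP'=\gamma vP\le k_0P$.

\textbf{Step 2: $Q\ge0$.} By Proposition \ref{criterion} it suffices to consider $\chi\in C^2([0,R])$. Let $a=(d-k_0)/2\in(0,d)$. Expanding $(y\chi'+a\chi)^2\ge0$ gives $y^{d+1}(\chi')^2\ge-ay^d(\chi^2)'-a^2y^{d-1}\chi^2$. Insert this in \eqref{Q} and integrate by parts. Using Step 1 and $\beta=(2-\gamma)u_*>0$, we obtain
\begin{align*}
Q[\chi]&\ge\int_0^R\Big(\gamma a(d-a)P+(\gamma a+\beta)yP'\Big)y^{d-1}\chi^2\dd y+\gamma(d-a)R^d\chi(R)^2\\
&\ge(\gamma a^2-\beta k_0)\int_0^RPy^{d-1}\chi^2\dd y .
\end{align*}
Here $\gamma a^2-\beta k_0=-f(k_0)$, which is non-negative by \eqref{fk0}.
\end{proof}

\end{document}
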